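\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cS{\mathcal{S}}
\def\CC{\mathbb{C}}\def\so{\mathfrak{so}}
\def\a{\alpha}\def\om{\omega}\def\e{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On Manivel's exceptional collection on the Cayley plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Manivel's sequence of $27$ homogeneous bundles on the
Cayley plane is a maximal strongly exceptional collection. All the required
vanishings are read off from the subsums of four integers.
\end{abstract}

\maketitle

\section{The Cayley plane and the roots of $E_6$}

Let $G$ be the simply connected complex group of type $E_6$. It acts on the
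Hermitian $3\times 3$ matrices over the complexified octonions. The matrices of
rank one, up to scalars, form the {\it Cayley plane} $X=\mathbb{OP}^2$. We have
$X=G/P$, where $P$ is the maximal parabolic subgroup attached to $\a_1$ in the
numbering of \cite{M}:
$$\begin{array}{ccccccccc}
\a_1&-&\a_2&-&\a_3&-&\a_5&-&\a_6\\
&&&&|&&&&\\
&&&&\a_4&&&&
\end{array}$$
We fix a Levi factor $L$ of $P$. Its derived group is $\mathrm{Spin}_{10}$.

Manivel \cite{M} found a maximal strongly exceptional collection on $X$
(Theorem~\ref{main} below), and Faenzi and Manivel \cite{FM} later proved that a
variant of it is full. The proof in \cite{M} decomposes a list of tensor products
with the program LiE, and follows the summands one at a time through chains of up
to sixteen simple reflections. We also rely on Bott's theorem, but in the
coordinates below we need neither the decompositions nor the chains of reflections.

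\medskip
Normalize the invariant scalar product so that the roots have square length two.
The fundamental weights then satisfy $(\om_r,\a_s)=\delta_{rs}$. The roots of $L$
form a system of type $D_5$ spanning $\om_1^\perp$, and this hyperplane has an
orthonormal basis $\e_1,\ldots,\e_5$ such that
$$\a_6=\e_1-\e_2,\quad \a_5=\e_2-\e_3,\quad \a_3=\e_3-\e_4,\quad
\a_4=\e_4-\e_5,\quad \a_2=\e_4+\e_5.$$
Since $\a_1$ is orthogonal to the first four of these roots and $(\a_1,\a_2)=-1$,
we have $(\a_1,\e_r)=-\frac12$ for every $r$. Let $\rho=\om_1+\cdots+\om_6$.
Pairing with the simple roots shows that
$$\om_6=\tfrac12\om_1+\e_1,\qquad \om_5=\om_1+\e_1+\e_2,\qquad
\rho=6\om_1+4\e_1+3\e_2+2\e_3+\e_4.$$

If $I\subset\{1,\ldots,5\}$ has even cardinality, then changing the signs of the
$\e_r$, $r\in I$, is an element of the Weyl group of $L$. It sends $\a_1$ to the
positive root
$$\beta_I=\a_1+\sum_{r\in I}\e_r .$$
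These $16$ roots and the $20$ positive roots of $L$ account for all $36$ positive
roots of $G$.

\section{Homogeneous bundles and their cohomology}

\subsection{Irreducible bundles}
Let $\om$ be an $L$-dominant weight and $U_\om$ the irreducible $L$-module with
highest weight $\om$. We let the unipotent radical of $P$ act trivially on it, and
put $\cE_\om=G\times_PU_\om^\vee$ and $\cO(1)=\cE_{\om_1}$. Duals and tensor
products of these bundles split in the same way as those of the $L$-modules.

In the basis $\om_1,\e_1,\ldots,\e_5$, all the weights of $U_\om$ have the same
coefficient on $\om_1$, because they differ by sums of roots of $L$. We call this
coefficient the {\it slope} $\mu(\cE_\om)$. If $E$ and $F$ are irreducible, every
irreducible summand of $E^\vee\otimes F$ has slope $\mu(F)-\mu(E)$.

\medskip\noindent{\it Definition}.
For integers $p\ge q\ge 0$, let $\cE_{p,q}$ be the irreducible bundle defined by
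the weight
$$(p-q)\om_6+q\om_5=\tfrac{p+q}{2}\,\om_1+p\e_1+q\e_2 .$$
Put $\cS_a=\cE_{a,0}$, so that $\cS_a(j)$ has slope $j+\frac a2$. Then $\cS_0=\cO$,
and $\cS=\cS_1$, $\cS_2$, $\cS_3$ are the bundles of \cite{M}.

\subsection{Tensor products}
The module $H_a$ of harmonic polynomials of degree $a$ on $\CC^{10}$ is the
irreducible $\so_{10}$-module with highest weight $a\e_1$, and it is self-dual
\cite[Lecture 19]{FH}. It is the module underlying $\cS_a$. The next lemma is a
weak form of the classical decomposition of $H_a\otimes H_b$. We prove it by the
usual device of evaluating on an extreme weight vector, as in \cite{PRV}.

\begin{lemm}\label{tensor}
Let $E=\cS_a(j)$ and $F=\cS_b(k)$. Then $E^\vee\otimes F$ is a direct sum of
bundles $\cE_{p,q}(-i)$ with
$$|a-b|\le p-q,\qquad p+q\le a+b,\qquad i=\mu(E)-\mu(F)+\tfrac{p+q}{2}.$$
In particular, $q\le\min(a,b)$ and $i\le j+a-k$.
\end{lemm}

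\begin{proof}
Let $\phi\in\Hom(H_a,H_b)$ be a highest weight vector for $\so_{10}$, so that
$\phi$ commutes with the positive root vectors. Let $v\in H_a$ be a lowest weight
vector. It has weight $-a\e_1$ and generates $H_a$ under the positive root vectors,
so $\phi(v)\ne0$. Moreover $v$ is the $a$-th power of a vector of weight $-\e_1$.
It is therefore killed by the subalgebra $\so_8$ with roots $\pm\e_r\pm\e_s$,
$2\le r<s\le 5$. Hence $\phi(v)$ is a highest weight vector for $\so_8$ in
$$H_b\subset\Sym^b\CC^{10}=\Sym^b(\CC^2\oplus\CC^8).$$
As an $\so_8$-module, the right-hand side is a sum of symmetric powers of $\CC^8$.
It is thus a sum of spaces of harmonic polynomials in eight variables, whose highest
weights are non-negative multiples of $\e_2$. So $\phi(v)$ has weight $m\e_1+q\e_2$
with $q\ge0$. Since this is a weight of $\Sym^b\CC^{10}$, we have $|m|+q\le b$.

The weight of $\phi$ is then $p\e_1+q\e_2$ with $p=a+m$, which gives $p+q\le a+b$
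and $p-q\ge a-b$. As $\Hom(H_a,H_b)\simeq H_a\otimes H_b$ is symmetric in $a$ and
$b$, we also get $p-q\ge b-a$. The corresponding summand of $E^\vee\otimes F$ is a
twist $\cE_{p,q}(-i)$, and comparing slopes gives the value of $i$. Finally,
$2q\le a+b-|a-b|$ and $i\le (j+\frac a2)-(k+\frac b2)+\frac{a+b}2=j+a-k$.
\end{proof}

\subsection{Bott's theorem}
We use the result of \cite{B} in the following form.

\begin{theo}[Bott]
Let $\om$ be $L$-dominant. If $\om+\rho$ is orthogonal to a root, then $\cE_\om$ is
acyclic. Otherwise $H^n(X,\cE_\om)\neq0$ for exactly one $n$, which is the number
of positive roots $\a$ with $(\om+\rho,\a)<0$. In particular, $\cE_\om$ has no
higher cohomology when $\om$ is dominant.
\end{theo}

One can thus find all the acyclic twists of a bundle at once, by pairing with the
roots that are not roots of $L$. This method was used by Fonarev \cite{F} for Ulrich
bundles, and applied to the Cayley plane by Lee and Park \cite{LP} and by Nakayama
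\cite{N}. For our bundles it gives a very simple answer.

\begin{lemm}\label{sums}
The bundle $\cE_{p,q}(-i)$ is acyclic if and only if $i-1$ is a subsum, possibly
empty, of the four numbers
$$1,\quad 2,\quad q+3,\quad p+4.$$
\end{lemm}

\begin{proof}
Let $\lambda=(p-q)\om_6+q\om_5-i\om_1+\rho$. Then $(\lambda,\a_1)=1-i$, and the
products $(\lambda,\e_r)$ for $r=1,\ldots,5$ are $p+4,\ q+3,\ 2,\ 1,\ 0$. No root
of $L$ is orthogonal to $\lambda$. For the other positive roots we have
$$(\lambda,\beta_I)=1-i+\sum_{r\in I}(\lambda,\e_r).$$
Since $(\lambda,\e_5)=0$, the parity condition on $I$ is no restriction, and the
sums on the right are exactly the subsums of the statement.
\end{proof}

\begin{lemm}\label{vanishing}
The bundle $\cE_{p,q}(-i)$ has no nonzero section if $i\ge1$. It has no higher
cohomology in each of the following cases:
\begin{enumerate}
\item $i\le4$;
\item $q\le1$ and $i\le 7$;
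\item $q\le 1$, $p\le3$ and $i\le p+q+11$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $i\le0$, the highest weight is dominant, so there is no higher cohomology.
Let $i\ge1$. Then $(\lambda,\a_1)=1-i\le0$, so there is no section, and it remains
to apply Lemma~\ref{sums}. The subsums of $1,2$ are the integers from $0$ to $3$.
If $q\le1$, then $q+3\le4$, so the subsums of $1,2,q+3$ are the integers from $0$
to $q+6$. If also $p\le3$, then $p+4\le q+7$, so the subsums of all four numbers are
the integers from $0$ to $p+q+10$.
\end{proof}

\noindent{\it Example}.
Since $4$ is not a subsum of $1,2,5,6$, the bundle $\cE_{2,2}(-5)$ is not acyclic.
Since $7$ is not a subsum of $1,2,3,8$, neither is $\cE_{4,0}(-8)$. These two
obstructions were met in \cite{M}. They show that the constants $4$ and $7$ cannot
be increased.

\section{Exceptional sequences}

\subsection{Morphisms}
A sequence of vector bundles $E_1,\ldots,E_N$ is {\it strongly exceptional} if
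$$\Hom(E_r,E_r)=\CC,\qquad \Hom(E_r,E_s)=0\ \text{ for } r>s,$$
and $\Ext^n(E_r,E_s)=0$ for all $n>0$ and all $r,s$. For our bundles, the first two
conditions hold as soon as the sequence is ordered by slope. This is a familiar
feature of irreducible homogeneous bundles (compare the $\xi$-ordering in
\cite{KP}), and here the proof is immediate.

\begin{prop}\label{hom}
Let $E=\cS_a(j)$ and $F=\cS_b(k)$, with $\mu(E)\ge\mu(F)$. Then $\Hom(E,F)=\CC$ if
$(a,j)=(b,k)$, and $\Hom(E,F)=0$ otherwise.
\end{prop}

\begin{proof}
By Lemma~\ref{tensor}, each summand $\cE_{p,q}(-i)$ of $E^\vee\otimes F$ has
$i\ge\frac{p+q}2$. By Lemma~\ref{vanishing}, it can have a nonzero section only if
$p=q=i=0$, that is, only if it is $\cO$. By Schur's lemma for $L$, this summand
occurs once if $(a,j)=(b,k)$, and does not occur otherwise.
\end{proof}

\subsection{A sequence of maximal length}
We can now prove the theorem of \cite{M}.

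\begin{theo}[Manivel]\label{main}
The $27$ bundles
\begin{gather*}
\cO,\ \cS,\ \cO(1),\ \cS(1),\ \cO(2),\ \cS(2),\ \cO(3),\ \cS(3),\ \cO(4),\\
\cS_2(3),\ \cS(4),\ \cS_3(3),\ \cO(5),\ \cS_2(4),\ \cS(5),\ \cS_3(4),\ \cO(6),\ \cS_2(5),\\
\cS(6),\ \cO(7),\ \cS(7),\ \cO(8),\ \cS(8),\ \cO(9),\ \cS(9),\ \cO(10),\ \cO(11)
\end{gather*}
form a strongly exceptional collection on $X$. It is maximal: no exceptional
collection in the derived category of $X$ is longer.
\end{theo}

\begin{proof}
The sequence consists of the following bundles $\cS_a(j)$:
$$\begin{array}{c|cccc}
a&0&1&2&3\\ \hline
j&0,\ldots,11&\ 0,\ldots,9\ &\ 3,4,5\ &3,4
\end{array}$$
Their slopes $j+\frac a2$ never decrease along the sequence, and lie between $0$
and $11$. By Proposition~\ref{hom}, we only have to show that $E^\vee\otimes F$ has
no higher cohomology for any two members $E=\cS_a(j)$ and $F=\cS_b(k)$. Let
$\cE_{p,q}(-i)$ be a summand as in Lemma~\ref{tensor}, so that $q\le\min(a,b)$ and
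$i\le j+a-k$. There are three cases.
\begin{enumerate}
\item If $a,b\ge2$, then $j+a\le7$ and $k\ge3$, so $i\le4$.
\item If $\{a,b\}=\{1,3\}$, then $q\le1$. We have $i\le 10-3$ when $a=1$, and
$i\le7-0$ when $a=3$.
\item Otherwise $a+b\le3$, so $q\le1$ and $p\le3$. Since $\mu(E)-\mu(F)\le11$, we
have $i\le11+\frac{p+q}2$.
\end{enumerate}
These are covered by the three cases of Lemma~\ref{vanishing}, in the same order.
Hence the collection is strongly exceptional.

Maximality follows from the standard count, as in \cite{M}. On any exceptional
collection, the Euler form $\chi(E,F)=\sum_n(-1)^n\dim\Ext^n(E,F)$ has a
unitriangular matrix, so the classes of its members in $K_0(X)$ are linearly
independent. By the Bruhat decomposition, $K_0(X)$ is generated by the structure
sheaves of the Schubert varieties, and their number is
$|W(E_6)|/|W(D_5)|=51840/1920=27$.
\end{proof}

The same argument shows that the collection of \cite{FM} is strongly exceptional.
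Its members are the bundles $\cS_a^\vee(t)=\cS_a(t-a)$, with $0\le t\le11$ for
$a=0,1$ and $0\le t\le2$ for $a=2$, again ordered by slope. If $a=b=2$, then
$j+a\le2$ and $k\ge-2$, so $i\le4$. Otherwise $a+b\le3$ and
$\mu(E)-\mu(F)\le11+\frac{b-a}2\le 11+\frac{p-q}2$, so $i\le p+11$.
Lemma~\ref{vanishing} applies in both cases. The fullness of that collection, which
is the main result of \cite{FM}, is a separate question that we do not address.

\end{document}
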